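\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newcommand{\C}{\mathbb C}
\newcommand{\Om}{\Omega}
\newcommand{\Obar}{\overline{\Omega}}
\newcommand{\Oh}{\widehat{\Omega}}
\newcommand{\M}{\mathcal M}
\newcommand{\RR}{\mathcal R}

\begin{document}

\title{A short proof of Bell's theorems on the complexity of kernel functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bell proved that three functions of one variable rationally generate the Bergman and Szeg\H o kernels of a finitely connected planar domain. He also proved that, for a multiply connected domain, two functions suffice exactly when a proper map to the disc and its derivative are algebraically dependent, and exactly when the kernels extend to a compact Riemann surface. We give a short proof of these theorems, with no assumption on the regularity of the boundary. The two kernels are treated together, using the fact that each acquires a single moving pole when it is reflected to the double.
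\end{abstract}

\maketitle

\section{Introduction}

If $f$ is a Riemann map of a simply connected domain, then the Bergman kernel of the domain is
\begin{equation}\label{disc}
K(z,w)=\frac{f'(z)\overline{f'(w)}}{\pi\bigl(1-f(z)\overline{f(w)}\bigr)^2},
\end{equation}
so two functions of one variable are enough to write it down. Bell \cite{Main} showed that three are enough for both the Bergman and the Szeg\H o kernel of a multiply connected domain, and his main theorem determines when two will do. The purpose of this paper is to give these results a simpler proof.

The proof in \cite{Main} draws on four earlier papers. It uses the facts that proper maps are rational in the Bergman kernel \cite{Fields}, that the Bergman kernel is rational in the Szeg\H o kernel \cite{Szego}, and that two Ahlfors maps generate the function field of the double \cite{Double}. To these it adds the Zariski--Castelnuovo theorem and an orthogonal expansion of the Szeg\H o kernel. A Riemann surface is then built by simultaneous analytic continuation, the boundary of the domain is shown to be piecewise analytic, and a pole count from \cite{Attached} shows that the complement of the domain in the surface is connected. Bell later gave a more direct proof of the three-function formula for the Bergman kernel \cite[\S3]{Quad}. It still depends on the expansion of the Szeg\H o kernel and on the identity relating the two kernels.

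We shall need none of these inputs. When either kernel is continued in $z$ to the double, it has just one pole that moves with $w$. Because the pole moves, quotients of the kernel generate the function field of the double (Lemma~\ref{gen}). Because it can be cancelled by a power of $1-f(z)\overline{f(w)}$, where $f$ is a proper map to the disc, the variables can be separated (Lemma~\ref{rank}). Beyond these two short lemmas, we use a substitution in place of the Zariski--Castelnuovo theorem, we read off the Riemann surface from a function field, and we prove connectedness by lifting one loop.

The statements of the lemmas are essentially due to Bell. Lemma~\ref{gen} is a form of a result of \cite{Szego}, and related constructions of primitive pairs appear in \cite{Fields} and \cite[\S10]{Main}. Lemma~\ref{rank} is in \cite{Classical} and \cite[Theorem~2.6]{Main} for the Szeg\H o kernel. For the Bergman kernel and an Ahlfors map it is \cite[Theorem~6.2]{Mobius}, whose proof also ends with an appeal to hermitian symmetry. Cancelling a pole to obtain a kernel of finite rank is a familiar device on compact surfaces; see, for example, the introduction of \cite{BR}. The substitution in \S4 is the usual way to extend L\"uroth's theorem to several variables.

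\section{Statement of main results}

Throughout, $\Om\subset\C$ is an $n$-connected domain, none of whose boundary components is a point. We fix a conformal map $\Phi$ of $\Om$ onto a bounded domain $\Om_0$ whose boundary consists of $n$ disjoint real analytic Jordan curves. The derivative $\Phi'$ has a holomorphic square root \cite[p.~43]{Book}. As in \cite{Main}, the Szeg\H o and Garabedian kernels of $\Om$ are defined from those of $\Om_0$ by
\begin{align*}
S(z,w)&=\sqrt{\Phi'(z)}\,S_0(\Phi(z),\Phi(w))\,\overline{\sqrt{\Phi'(w)}},\\
L(z,w)&=\sqrt{\Phi'(z)}\,L_0(\Phi(z),\Phi(w))\,\sqrt{\Phi'(w)}.
\end{align*}
The Bergman kernel $K$ obeys the first rule with $\Phi'$ in place of $\sqrt{\Phi'}$. We write $G(z,w)$ for the Green's function and put $F_j'=2\,\partial\omega_j/\partial z$, where $\omega_j$ is the harmonic measure of the $j$-th boundary component. A \emph{proper map} will mean a proper holomorphic map of $\Om$ onto the unit disc. Such maps exist; the Ahlfors maps are examples \cite{Ahlfors}.

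The double $\Oh$ of $\Om$ is by definition the double of $\Om_0$. It is a compact Riemann surface of genus $n-1$, and we regard $\Om$ as a subset of it by means of $\Phi$. A \emph{primitive pair} for a compact Riemann surface is a pair of generators of its field of meromorphic functions. A kernel is \emph{rational in $G_1$ and $G_2$} if it is a quotient of polynomials in $G_1(z)$, $G_2(z)$, $\overline{G_1(w)}$, $\overline{G_2(w)}$ whose denominator does not vanish identically on $\Om\times\Om$.

The main theorem is the following \cite[Theorem~2.2]{Main}.

\begin{thm}[Bell]\label{two}
If $n>1$, then these six statements are equivalent.
\begin{enumerate}
\item $K$ is rational in two holomorphic functions on $\Om$.
\item $S$ is rational in two holomorphic functions on $\Om$.
\item There is one pair of holomorphic functions on $\Om$ in which $K$, $S$, all the $F_j'$, and all proper maps are rational.
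\item $\Om$ embeds in a compact Riemann surface $\RR$ in such a way that $\RR\setminus\Om$ is connected, all the $F_j'$ and all proper maps extend meromorphically to $\RR$, and $K$ and $S$ extend to $\RR\times\RR$ as meromorphic functions of $(z,\bar w)$ that are rational in every primitive pair for $\RR$.
\item For some proper map $f$, the functions $f$ and $f'$ are algebraically dependent.
\item For every proper map $f$, the functions $f$ and $f'$ are algebraically dependent.
\end{enumerate}
\end{thm}

The three-function theorem involves two classes of functions of $z$. Let $\mathcal A$ be the linear span of the functions
\[
F_j'(z),\qquad \partial_a^{\,r}\partial_zG(z,a),\qquad \partial_{\bar a}^{\,r}\partial_zG(z,a),\qquad S(z,a_1)S(z,a_2),
\]
and let $\mathcal B$ be the linear span of the functions $\partial_{\bar a}^{\,r}S(z,a)$ and $\partial_a^{\,r}L(z,a)$. Here $r\ge0$ and $a,a_1,a_2\in\Om$. If the boundary $b\Om$ is $C^\infty$ smooth, then $a$ may also lie on $b\Om$. The next statement combines Theorems~2.3 and~2.5 of \cite{Main}.

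\begin{thm}[Bell]\label{three}
Let $n\ge1$, let $G_1,G_2$ be a primitive pair for $\Oh$, and let $A\in\mathcal A$ and $B\in\mathcal B$ be non-zero. Then
\[
\frac{K(z,w)}{A(z)\overline{A(w)}},\qquad
\frac{S(z,w)^2}{A(z)\overline{A(w)}},\qquad
\frac{S(z,w)}{B(z)\overline{B(w)}},\qquad
\frac{F_j'(z)}{A(z)},
\]
and all proper maps, are rational in $G_1$ and $G_2$.
\end{thm}

We prove Theorem~\ref{two} in \S\S4--5 and Theorem~\ref{three} in \S6. Section~5 uses Theorem~\ref{three}, whose proof depends only on \S3. The further results of \cite{Main} on weighted kernels and bordered surfaces are neither used nor treated here.

\section{Preliminaries}

Assume first that $\Om=\Om_0$. Let $T(z)$ be the positively oriented unit tangent at $z\in b\Om$, and let $z\mapsto z^*$ be the reflection of $\Oh$ that fixes $b\Om$. Recall that $K=-\frac2\pi\partial_z\partial_{\bar w}G$, and put $\Lambda=-\frac2\pi\partial_z\partial_wG$.

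We use the following classical properties of the kernels, which go back to \cite{Gar} and \cite{BS}; see \cite[pp.~24, 103, 131--136]{Book}. The kernels $S$ and $K$ are hermitian. They extend meromorphically in $(z,\bar w)$, and $L$ and $\Lambda$ extend meromorphically in $(z,w)$, to a neighborhood of $\Obar\times\Obar$, and all four are regular at the points of $\Obar\times\Obar$ where $z\ne w$. For fixed $w\in\Om$, the functions $S(\cdot,w)$ and $K(\cdot,w)$ are holomorphic on $\Obar$. The functions $L(\cdot,w)$ and $\Lambda(\cdot,w)$ have poles at $w$, of order one and two respectively. Finally,
\begin{equation}\label{bdry}
S(z,w)=\overline{-iL(z,w)T(z)},\qquad K(z,w)=\overline{-\Lambda(z,w)T(z)^2}
\end{equation}
for $z\in b\Om$ and $w\in\Om$.

Say that a meromorphic function $h$ on $\Obar$ has \emph{weight} $m\in\mathbb Z$ if there is a meromorphic function $\tilde h$ on $\Obar$, its \emph{partner}, such that
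\[
h=\overline{\tilde h\,T^m}\quad\text{on }b\Om.
\]
Since $|T|=1$, this relation is symmetric in $h$ and $\tilde h$. (It is the classical condition for $h\,dz^{m/2}$ to extend to the double; compare \cite{HS} and \cite[\S6]{Main}.) The functions of weight zero form the field $\M$ of meromorphic functions on $\Oh$, the extension being given by $h(z^*)=\overline{\tilde h(z)}$. Weights add under multiplication and subtract under division. Hence
\begin{equation}\label{line}
\text{if $h\not\equiv0$ has weight $m$, the set of functions of weight $m$ is $h\M$.}
\end{equation}

To handle both kernels at once, let $(k,\ell,m)$ stand for either $(S,-iL,1)$ or $(K,-\Lambda,2)$, and write $k_w=k(\cdot,w)$ and $\ell_w=\ell(\cdot,w)$. By \eqref{bdry}, \emph{$k_w$ has weight $m$, and its partner $\ell_w$ has exactly one pole in $\Obar$, of order $m$ at $w$.} In particular, neither function vanishes identically.

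A proper map $f$ extends past $b\Om$ by reflection, with $|f|=1$ there. So it has weight zero and partner $1/f$. If a real function $u$ is harmonic near $b\Om$ and constant on each boundary curve, then differentiation along the boundary gives $u_zT+\overline{u_zT}=0$, that is, $u_z=\overline{-u_zT^2}$. Taking $u$ to be $\omega_j$, $G(\cdot,a)$ with $a\in\Om$, or $\log|f|$, we find that $F_j'$, $\partial_zG(\cdot,a)$, and $f'/f$ have weight two. Hence so does $f'$.

For a general $\Om$, the functions of weight $m$ are defined to be the functions $(\sqrt{\Phi'})^m\,(h\circ\Phi)$, where $h$ has weight $m$ on $\Om_0$. Then \eqref{line} remains true, and the transformation rules show that the functions just listed keep their weights.

We also use the standard correspondence between compact Riemann surfaces and function fields \cite[\S IV.11]{FK}. The field $\M(X)$ of meromorphic functions on a compact surface $X$ separates points. For each non-constant $g\in\M(X)$, it is a finite extension of $\C(g)$, so $g$ belongs to a primitive pair. Every $\C$-embedding $\M(X)\to\M(Y)$ of such fields is induced by a holomorphic map $Y\to X$. Lastly:
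\begin{itemize}
\item[(F)] Let $E$ be a field of meromorphic functions on a connected Riemann surface $D$, finitely generated and of transcendence degree one over $\C$. Then there are a compact Riemann surface $Y$ and a holomorphic map $p:D\to Y$ with $E=\{g\circ p:g\in\M(Y)\}$.
\end{itemize}
Indeed, $E=\C(u,v)$ by the primitive element theorem. One takes $Y$ to be the normalization of the irreducible projective curve relating $u$ and $v$, and $p$ to be the lift of $(u,v)$.

\section{Proof of Theorem \ref{two}}

We shall compare all six statements with the condition
\begin{itemize}
\item[$(*)$] some non-zero function of positive weight is algebraic over $\M$.
\end{itemize}
If $h_1$ and $h_2$ are non-zero and have positive weights $m_1$ and $m_2$, then $h_1^{m_2}/h_2^{m_1}\in\M$. So ``some'' may be replaced by ``every'' in $(*)$. For any proper map $f$, the derivative $f'$ has weight two and $\M$ is algebraic over $\C(f)$. Thus $(*)$ holds if and only if $f'$ is algebraic over $\C(f)$. This proves that (5), (6), and $(*)$ are equivalent.

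Next assume (4). Complete a proper map $f$ to a primitive pair $f,g$ for $\RR$. Multiplying $g$ by a suitable non-zero polynomial in $f$ removes its finitely many poles in $\Om$ and does not change $\C(f,g)$. This gives (3), and (3) clearly implies (1) and (2).

To pass from (1) or (2) to $(*)$, we recover $\M$ from the kernel.

\begin{lem}\label{gen}
Let $n\ge1$, let $k$ be $S$ or $K$, and let $a,b\in\Om$ be distinct. Then $\M=\C(k_b/k_a,\,k_c/k_a)$ for all but finitely many $c\in\Om$.
\end{lem}

\begin{proof}
These quotients are conformally invariant up to constant factors, so we may assume that $\Om=\Om_0$. The function $q_w=k_w/k_a$ lies in $\M$, and
\[
q_w(z^*)=\overline{\ell_w(z)/\ell_a(z)}.
\]
Let $Z\subset\Oh$ be the finite set made up of the zeroes of $k_a$ in $\Obar$ and the reflections of the zeroes of $\ell_a$ in $\Om$. For $w\ne a$, the function $q_w$ has a pole at $w^*$, and all its other poles lie in $Z$. In particular, $q_b$ is not constant. So for all but finitely many $c$ we have $c\ne a$, $q_b(c^*)\notin q_b(Z)$, and $q_b$ is unramified at $c^*$.

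Fix such a $c$, and let $p:\Oh\to Y$ be the map given by (F) for the field $\C(q_b,q_c)$. Both $q_b$ and $q_c$ factor through $p$. Suppose that $p(x)=p(c^*)$. Then $x$ is a pole of $q_c$, and $x\notin Z$ because $q_b(x)=q_b(c^*)$. Hence $x=c^*$. Moreover, $p$ is unramified at $c^*$ because $q_b$ is. So $p$ has degree one, and $\C(q_b,q_c)=\M$.
\end{proof}

Now suppose that $k$ is rational in $G_1$ and $G_2$, and let $E=\C(G_1,G_2)$. For all $w$ in some disc, the denominator in the formula for $k$ does not vanish identically in $z$, and so $k_w\in E$. Taking $a,b,c$ in this disc, we get $\M\subset E$ from the lemma.

We claim that $G_1$ and $G_2$ are algebraically dependent. If not, $E$ is isomorphic to the field $\C(x,y)$ of rational functions in two variables. Let $u,v$ be a primitive pair for $\Oh$, with $u$ non-constant and with irreducible relation $P(u,v)=0$. View $u$ and $v$ as elements of $\C(x,y)$; we may suppose that $u$ depends on $x$. For all but finitely many $y_0\in\C$, the rational functions $u(x,y_0)$ and $v(x,y_0)$ are defined, the first is non-constant, and they satisfy $P=0$. They give a non-constant holomorphic map from the Riemann sphere to the normalization of the curve $P=0$, which is $\Oh$. This contradicts the Riemann--Hurwitz formula, since $\Oh$ has genus $n-1>0$.

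Thus $E$ has transcendence degree one and is algebraic over $\M$. Since $k_a\in E$, condition $(*)$ holds. It remains to show that $(*)$ implies (4), which we do in the next section.

We pause to comment on the case $n=1$. Let $f$ be a Riemann map. If $S$ or $K$ is rational in a single function $g$, the argument above puts $\M$ and some $k_a$ in $\C(g)$. By \eqref{line}, both $f$ and $f'$ then lie in $\C(g)$, so the curve relating them has genus zero. This is stronger than algebraic dependence. For instance, the Schwarz--Christoffel integral $\int_0^\zeta(1-t^4)^{-1/2}\,dt$ maps the disc onto a square whose Riemann map satisfies $(f')^2=1-f^4$, a curve of genus one. Hence the implication (3)$\Rightarrow$(1) of the simply connected companion result, Theorem~2.2a in the arXiv version of \cite{Main}, needs a genus zero hypothesis.

\section{Construction of the Riemann surface}

Assume $(*)$, fix $a\in\Om$, and write $S_a=S(\cdot,a)$. The field $E$ generated by $\M$ and $S_a$ is a finite extension of $\M$. By \eqref{line}, it contains all functions of all weights. Apply (F) with $D=\Om$ to obtain a compact surface $\RR$ and a holomorphic map $\iota:\Om\to\RR$ that identifies $\M(\RR)$ with $E$. The inclusion $\M\subset E$ comes from a branched covering $\rho:\RR\to\Oh$. We have $g\circ\rho\circ\iota=g$ for every $g\in\M$, and $\M$ separates points, so
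\begin{equation}\label{section}
\rho(\iota(z))=z\qquad\text{for }z\in\Om.
\end{equation}
Therefore $\iota$ maps $\Om$ conformally onto a subdomain $U$ of $\RR$.

The proper maps and the $F_j'$ belong to $E$, so they extend to $\RR$. By Theorem~\ref{three} with $B=S_a$ and $A=S_a^2$, both kernels are rational combinations of elements of $E$ in the variable $z$ and conjugates of elements of $E$ in the variable $w$. Hence they extend to $\RR\times\RR$ and are rational in any primitive pair for $\RR$.

We now deduce from \eqref{section} that $\RR\setminus U$ is connected. Let $\gamma_1,\dots,\gamma_n$ be the curves that bound $\Om$ \emph{in $\Oh$}. They are analytic, whatever the boundary of $\Om$ in the plane may be.

First, $\iota$ extends continuously to these curves. Given $\zeta\in\gamma_j$, surround the points of the finite set $\rho^{-1}(\zeta)$ by arbitrarily small disjoint discs. If $D$ is a small enough disc about $\zeta$ that meets $\Om$ in a half disc, then $\iota(D\cap\Om)$ lies in their union by \eqref{section}. Being connected, it lies in just one of them. So $\iota$ has a limit at $\zeta$. The extension still satisfies \eqref{section}, and so the boundary of $U$ is the union of the connected sets $\iota(\gamma_j)$. Any point outside $U$ can be joined to one of these sets within $\RR\setminus U$, by following a path toward $U$ until it first meets $\overline U$. It therefore suffices to join $\iota(\gamma_i)$ to $\iota(\gamma_j)$ within $\RR\setminus U$ for $i\neq j$.

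Choose points $x\in\gamma_i$ and $y\in\gamma_j$, a path $\beta$ from $x$ to $y$ through the reflected half $\Om^*$, and a path $\alpha$ from $y$ back to $x$ through $\Om$, all avoiding the finitely many critical values of $\rho$. Starting at $\iota(x)$, lift $\beta,\alpha,\beta,\alpha,\dots$ in succession. Lifting the loop $\beta\alpha$ permutes the finite set $\rho^{-1}(x)$, so some lap ends at $\iota(x)$. Stop after the first such lap.

No lift of $\beta$ meets $U$, since $\rho(U)=\Om$. By \eqref{section} and the uniqueness of lifts, a lift of $\alpha$ meets $U$ if and only if it equals $\iota\circ\alpha$, and this happens if and only if it ends at $\iota(x)$. So our path avoids $U$ until its final lift of $\alpha$, which is $\iota\circ\alpha$ and begins at $\iota(y)$. Deleting that final piece leaves a path in $\RR\setminus U$ from $\iota(x)$ to $\iota(y)$. This proves (4) and completes the proof of Theorem~\ref{two}. \qed

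\section{The proof of Theorem \ref{three}}

The following lemma takes the place of formula \eqref{disc}.

\begin{lem}\label{rank}
Let $f$ be a proper map, and let $(k,m)$ be $(S,1)$ or $(K,2)$. There are finitely many holomorphic functions $u_i,v_i$ on $\Om$, each of weight $m$, such that
\[
k(z,w)=\frac{\sum_i u_i(z)\overline{v_i(w)}}{\bigl(1-f(z)\overline{f(w)}\bigr)^m}.
\]
\end{lem}

\begin{proof}
By the transformation rules, we may assume that $\Om=\Om_0$. For $w\in\Om$, put
\[
h_w=\bigl(1-\overline{f(w)}\,f\bigr)^mk_w,\qquad g_w=\bigl(f-f(w)\bigr)^m\ell_w.
\]
Neither function vanishes identically, and both are holomorphic on $\Obar$, because the pole of $\ell_w$ has been cancelled. Since $f$ has partner $1/f$, the function $h_w$ has weight $m$ and partner $g_w/f^m$.

Fix $a\in\Om$. Then $h_w/h_a$ belongs to $\M$, and its value at $z^*$ is the conjugate of $g_w(z)/g_a(z)$. Its poles on $\Oh$, counted with multiplicity, are therefore among the zeroes of $h_a$ and the reflected zeroes of $g_a$, which do not depend on $w$. A meromorphic function on $\Oh$ is determined up to an additive constant by its principal parts. Hence the functions $h_w$ span a finite dimensional space $V$.

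Evaluations at points of $\Om$ span the dual of $V$. So there are points $z_1,\dots,z_N\in\Om$ and a basis $u_1,\dots,u_N$ of $V$ with $u_i(z_j)=\delta_{ij}$. Since $k$ is hermitian, $h_w(z)=\overline{h_z(w)}$, and so
\[
h_w(z)=\sum_i u_i(z)\,h_w(z_i)=\sum_i u_i(z)\,\overline{h_{z_i}(w)}.
\]
Take $v_i=h_{z_i}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{three}]
We first check that $A$ has weight two and $B$ has weight one. Suppose that $\Om=\Om_0$. Differentiate \eqref{bdry} $r$ times in $\bar w$ and let $w$ tend to $a\in\Obar$, keeping $z\ne a$. By the symmetry between a function and its partner, $\partial_{\bar a}^{\,r}S(\cdot,a)$ and $\partial_a^{\,r}L(\cdot,a)$ have weight one, while $\partial_{\bar a}^{\,r}K(\cdot,a)$ and $\partial_a^{\,r}\Lambda(\cdot,a)$ have weight two. Up to a constant factor, the last two are the derivatives of $\partial_zG(\cdot,a)$ of order $r+1$ that occur in $\mathcal A$. The remaining generators of $\mathcal A$ have weight two by \S3; note that $\partial_zG(\cdot,a)\equiv0$ if $a\in b\Om$.

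For a general $\Om$, differentiating the transformation rules in $a$ or $\bar a$ writes each generator as a linear combination of functions $(\sqrt{\Phi'})^m(h\circ\Phi)$, where $h$ is a generator of the same class on $\Om_0$, and $m=2$ for $\mathcal A$ and $m=1$ for $\mathcal B$. When $b\Om$ is smooth this applies to $a\in b\Om$ too, because $\Phi$ is then smooth up to the boundary with non-vanishing derivative \cite[Theorem~12.1]{Book}. So $A$ and $B$ have the stated weights.

Now divide the formula of Lemma~\ref{rank} by $A(z)\overline{A(w)}$ if $k=K$, and by $B(z)\overline{B(w)}$ if $k=S$. By \eqref{line}, the quotients of $u_i$ and $v_i$ by $A$, respectively $B$, lie in $\M=\C(G_1,G_2)$, and so does $f$. This proves the assertions about $K$ and $S$. The other assertions follow because $B^2/A$, the functions $F_j'/A$, and all proper maps have weight zero.
\end{proof}

\end{document}
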